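\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Szeg\H{o} type expansions with arbitrary outposts]{Szeg\H{o} type expansions for two-dimensional Coulomb systems with arbitrary outposts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study determinantal Coulomb systems in the plane with outposts in the exterior of the droplet. Ameur and Jahic found Szeg\H{o} type asymptotics for the correlation kernel, with error $O(n^{-\beta})$, $\beta<\frac14$, when the outpost is one curve obeying two compatibility conditions. We prove such asymptotics for arbitrary outposts. The error is $O(n^{-1}\log^4n)$ in general, and $O(n^{-1})$ if the potential is $C^2$ and strictly subharmonic at the outposts. For finite unions of smooth curves we obtain a complete expansion in powers of $1/n$, which shows that this rate is sharp. We also find the effect of the outposts on the edge density, and the law of the number of outliers.
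\end{abstract}

\maketitle

\section{Introduction and main results}

An outpost of a planar Coulomb system is a set outside the droplet on which the potential touches its obstacle function. It carries no equilibrium mass, but it can capture a few particles, and these change the long-range correlations along the edge.

Ameur and Jahic \cite{AJ} described these correlations by a generalized Szeg\H{o} kernel, building on \cite{AC1,AC2}. They require the outpost to be a level curve of the exterior Green function, along which the Laplacian of the potential is prescribed up to a constant factor. These conditions make the natural basis of a Hardy space orthogonal on both the edge and the outpost.

Here we remove both conditions and carry the asymptotics to all orders. We first analyse the ensemble without its outposts, and then put them back by an exact matrix formula. This requires no orthogonality on the outposts.

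\subsection{Two-dimensional outpost ensembles}

\subsubsection{Background from potential theory}
Write $dA=\pi^{-1}d^2z$ and $\Delta=\partial\dbar$. Let $Q:\C\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and finite on some open set, with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. The particles have the law
$$\frac1{Z_n}\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^ne^{-nQ(z_j)}\,dA(z_j).$$
Let $S$ be the droplet, that is, the support of the equilibrium measure, and assume that $Q$ is $C^2$ near $S$. The obstacle function $\check Q$ is subharmonic and $C^1$ on $\C$, harmonic off $S$, and equal to $\log|z|^2+O(1)$ at infinity. We have $\check Q=Q$ on $S$ and $\check Q\le Q$ quasi-everywhere; see \cite{ST}.

\subsubsection{Class of potentials}
Let $U$ be the component of $\hat\C\setminus S$ containing $\infty$. Our standing assumption concerns only the outer edge:

\smallskip
\emph{$\Gamma=\partial U$ is a real-analytic Jordan curve, near which $S$ occupies exactly the inner side, and $Q$ is real-analytic with $\Delta Q>0$ near $\Gamma$.}
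\smallskip

Let $\phi$ map $U$ conformally onto $\{|\zeta|>1\}\cup\{\infty\}$, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. Let $\mathcal Q,h,g$ be the analytic functions on $U$ which are real at $\infty$ and satisfy
$$\re\mathcal Q=Q,\qquad \re h=\tfrac12\log\Delta Q,\qquad \re g=\frac{|\phi'|^2}{4\Delta Q}\qquad\text{on }\Gamma.$$
All of them continue across $\Gamma$. Put
$$u=\phi\,e^{\mathcal Q/2},\qquad V=\log|u|^2,\qquad \omega=(2\pi)^{-1/2}\sqrt{\phi'}\,e^{h/2},$$
with $\omega(\infty)>0$. Then $V=\check Q$ in $U$. The function $Q-V$ and its gradient vanish on $\Gamma$, and its second normal derivative there is $4\Delta Q$.

The \emph{outpost set} $\Sigma=\{z\in U\cap\C\,;\,Q(z)\le\check Q(z)\}$ is thus compact. We call it
\begin{itemize}
\item \emph{nondegenerate} if $Q$ is $C^2$ near $\Sigma$ and $\Delta Q>0$ on $\Sigma$;
\item \emph{smooth} if, in addition, $Q$ is $C^\infty$ near $\Sigma$ and $\Sigma$ is a finite (possibly empty) union of disjoint smooth Jordan curves.
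\end{itemize}
The outposts in \cite{AC2,AJ} are smooth and satisfy the compatibility conditions
\begin{itemize}
\item[(C1)] $\Sigma=\{|\phi|=\varrho\}$ for some $\varrho>1$;
\item[(C2)] $\frac12\log\Delta Q-\re h$ equals a constant $c_0$ on $\Sigma$.
\end{itemize}

Fix a small $\delta>0$, as specified in Section \ref{wave}. The open set $E=\{z\in\C\,;\,|\phi(z)|>e^\delta\}$ then contains $\Sigma$. The outposts enter our results through the measures
$$d\mu_n=\sqrt{2\pi n}\;e^{-n(Q-V)}\,\mathbf 1_E\,dA .$$
For a smooth outpost, $\mu_n$ converges to the measure $d\mu=|dz|/\sqrt{\Delta Q}$ on $\Sigma$.

\subsubsection{The correlation kernel}
The particles form a determinantal process. Its kernel $K_n$ is the reproducing kernel of the space $\{Pe^{-nQ/2}\,;\,\deg P<n\}\subset L^2(dA)$. We write
$$K_n(z,w)=\sqrt{2\pi n}\,\big(u(z)\overline{u(w)}\big)^n\,e^{-\frac n2(Q(z)+Q(w))}\,\K_n(z,w).$$
The weights cancel, so $\K_n$ is analytic in $(z,\bar w)$, also where $Q=+\infty$. We denote by $\K_n^\circ$ the same object for the \emph{reduced ensemble}, in which the particles are confined to $\Omega=\C\setminus E$.

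\subsection{Associated Szeg\H{o} kernels}
Let $\nu$ be a finite positive measure on $E$. Equip the Hardy space of analytic functions on $U$ vanishing at $\infty$ with the norm
$$\|f\|_\nu^2=\oint_\Gamma|f|^2\frac{|dz|}{\sqrt{\Delta Q}}+\int|f|^2\,d\nu,$$
and let $S_\nu(z,w)$ be its reproducing kernel. For $\nu=0$ the functions $s_k=\omega\phi^{-k}$, $k\ge1$, form an orthonormal basis, so
$$S_0(z,w)=\frac{\omega(z)\overline{\omega(w)}}{x-1},\qquad x:=\phi(z)\overline{\phi(w)}.$$
Define infinite matrices by
$$G[\nu]_{jk}=\int s_k\bar s_j\,d\nu,\qquad H[\nu]=G[\nu](I+G[\nu])^{-1}.$$

\begin{lem}\label{rep}
We have $S_\nu=S_0-D_\nu$, where
$$D_\nu(z,w)=\sum_{j,k\ge1}s_j(z)H[\nu]_{jk}\overline{s_k(w)}.$$
The series converges for $|\phi(z)|,|\phi(w)|>e^{-\delta}$.
\end{lem}

This formula continues $S_\nu$ across $\Gamma$. Under (C1) and (C2), $S_\mu$ is the kernel called $S_{1,2}$ in \cite{AJ}.

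\subsection{Main results on kernel asymptotics}
Fix $M>0$ and $0<\eta<\frac12$, and put
$$\delta_n=M\sqrt{\frac{\log n}n},\qquad U_n=\{|\phi|\ge e^{-\delta_n}\},\qquad d=\min\{1,|x-1|\}.$$
Thus $U_n$ consists of the exterior of $\Gamma$ and a belt around $\Gamma$. Set
$$\tau_n=\begin{cases}n^{-1}&\text{if $\Sigma$ is nondegenerate},\\ n^{-1}\log^4n&\text{otherwise.}\end{cases}$$
Our first theorem assumes nothing about the outposts.

\begin{thm}\label{main1}
Uniformly for $z,w\in U_n$ with $d\ge n^{-1/2+\eta}$,
$$\K_n(z,w)=S_{\mu_n}(z,w)+O\bigg(\frac1{|x|}\Big(\frac1{nd^3}+\tau_n\Big)\bigg).$$
\end{thm}

For smooth outposts there is an expansion to all orders.

\begin{thm}\label{main2}
Suppose that $\Sigma$ is smooth. There are kernels $S^{(0)}=S_\mu$, $S^{(1)}$, $S^{(2)},\ldots$, independent of $n$, such that for every $m\ge1$,
$$\K_n(z,w)=\sum_{j=0}^{m-1}\frac{S^{(j)}(z,w)}{n^j}+O\Big(\frac1{|x|\,n^m\,d^{2m+1}}\Big)$$
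uniformly for $z,w\in U_n$ with $d\ge n^{-1/2+\eta}$. The function $(x-1)^{2j+1}S^{(j)}$ is analytic in $(z,\bar w)$ for finite $z,w$ with $|\phi(z)|,|\phi(w)|>e^{-\delta/2}$. On the set $x=1$,
\begin{equation}\label{pole}(x-1)^3S^{(1)}(z,w)=-2\,\omega(z)\overline{\omega(w)}\,\big(g(z)+\overline{g(w)}\big)\ne0.\end{equation}
\end{thm}

In particular $S^{(1)}\not\equiv0$. So for fixed $d$ the error $O(1/n)$ is sharp, for every potential with a smooth outpost.

The main theorem of \cite{AJ} (Theorem 1.3 there) gives the leading term under (C1) and (C2), for $d$ bounded below, with error $O(n^{-\beta})$, $\beta<\frac14$. Our errors are additive. They become relative errors wherever $xS_\mu$ stays away from zero.

The effect of the outposts can be described with no restriction on $d$.

\begin{thm}\label{main3}
Uniformly for all $z,w\in U_n$,
$$\K_n(z,w)=\K_n^\circ(z,w)-D_{\mu_n}(z,w)+O(\tau_n/|x|).$$
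If $\Sigma$ is smooth, $\mu_n$ may be replaced by $\mu$.
\end{thm}

The kernel $\K_n^\circ$ is given on $U_n\times U_n$, up to any power of $1/n$, by the series \eqref{theta} below.

In \cite[Section 1.6]{AJ} the authors ask for the $\sqrt n$-term of the density at $\Gamma$, and suggest that its coefficient oscillates with $n$. The next result identifies the coefficient and shows that it is independent of $n$.

\begin{cor}\label{edge}
Suppose that $\Sigma$ is smooth. Let $p\in\Gamma$ have outward unit normal $\mathbf n$, and put $z=p+t\,\mathbf n/\sqrt{2n\Delta Q(p)}$. Uniformly in $p$ and for $t$ in a bounded real interval,
$$K_n(z,z)=n\Delta Q(p)\frac{\erfc t}2+\sqrt{n\Delta Q(p)}\;C^\circ(p;t)-\sqrt{2\pi n}\,D_\mu(p,p)\,e^{-t^2}+O(1).$$
Here $C^\circ$ is the corresponding coefficient for the reduced ensemble. It depends neither on $n$ nor on the outposts.
\end{cor}

When $S$ is simply connected and $\Delta Q>0$ on $S$, the coefficient $C^\circ$ is given in closed form in \cite[Theorem 1.1]{A}.

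\subsection{The number of outliers}
Let $X_n$ be the number of particles in $E$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $G[\nu]$. We write $X[\nu]$ for a sum of independent Bernoulli variables with means $\lambda_k/(1+\lambda_k)$, so that
$$\E\,s^{X[\nu]}=\frac{\det(I+sG[\nu])}{\det(I+G[\nu])}.$$
The Heine distribution $\operatorname{He}(\lambda,q)$ is the case $\lambda_k=\lambda q^{k-1}$.

\begin{thm}\label{count}
The total variation distance between $X_n$ and $X[\mu_n]$ is $O(\tau_n)$, and so is the difference of their means. If $\Sigma$ is smooth, $\mu_n$ may be replaced by $\mu$.
\end{thm}

\begin{cor}\label{cases}
\begin{enumerate}
\item If $\Sigma$ is smooth and \textup{(C1)} holds, then $X[\mu]$ has a Heine distribution if and only if \textup{(C2)} holds.
\item If $\Sigma$ is nondegenerate and has zero length, in particular if it has zero capacity, then $\E X_n\to0$.
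\item If \textup{(C1)} holds and $Q-V\asymp\dist(\cdot,\Sigma)^{2b}$ near $\Sigma$ for some $b>1$, then
$$\E X_n=\frac{b-1}{4b}\,\frac{\log n}{\log\varrho}+O(1).$$
\end{enumerate}
\end{cor}

The ``if'' part of (1) is the result of \cite{AC2}. Part (2) confirms, for exterior outposts, the expectation in \cite{AC2} that outposts of zero capacity attract no particles. Part (3) treats a case where $\Delta Q$ vanishes along the outpost, a problem mentioned in \cite{N}.

\subsection{Examples}
As in \cite{AC2}, one may change $Q$ on $E$ without changing the droplet, provided that $Q\ge V$ there. Take any finite union $\Sigma\subset E$ of disjoint smooth Jordan curves, nested or not, and any smooth function $f>0$. Put $Q=V+2f\dist(\cdot,\Sigma)^2$ on a small closed neighbourhood of $\Sigma$, and $Q=+\infty$ elsewhere in $E$. This is a smooth outpost with $\Delta Q=f$ on $\Sigma$.

Nondegeneracy is needed in Corollary \ref{cases}(2). If $\Sigma=\{z_0\}$ and $Q-V=|z-z_0|^4$ near $z_0$, then $\mu_n$ tends to a point mass $\pi/\sqrt2$ at $z_0$. By Theorem \ref{count}, $X_n$ tends to a Bernoulli variable with odds $\pi S_0(z_0,z_0)/\sqrt2$.

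\subsection{Comments and related work}
Without outposts, the leading Szeg\H{o} term is due to Ameur and Cronvall \cite{AC1}, who also give a complete expansion for the Ginibre ensemble. Hedenmalm and Wennman \cite{HW2} expand the normalized kernel to all orders when one point is fixed off the droplet. For a general potential and two separated points on the edge, we know of no earlier result beyond the leading order, even when $\Sigma$ is empty. Microscopic edge asymptotics without outposts are found in \cite{HW1,C,A,CW}.

The Heine distribution appeared for radial potentials in \cite{ACC}, and Noda \cite{N} treats several concentric circular outposts. Outliers of a different kind, in weakly confined systems, are studied in \cite{BGNW}.

Two of our methods are borrowed. The construction of quasi-polynomials by successive Fourier projections, followed by a $\dbar$-correction, is that of Hedenmalm and Wennman \cite{HW1}. Lemma \ref{approx} is a version of their theorem for the top degrees. We prove it directly, because we need the dependence on the degree to be explicit. Summation by parts was used for Szeg\H{o} asymptotics in \cite{AC1}. The identity \eqref{exact} is standard linear algebra.

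We do not treat singular or disconnected outer boundaries, or correlations across a spectral gap.

\subsection{Plan of this paper}
Section \ref{szego} contains basic facts on $S_\nu$ and $\mu_n$. In Section \ref{wave} we expand the wavefunctions of the reduced ensemble. Theorems \ref{main1}--\ref{main3} are proved in Section \ref{kernel}, Corollary \ref{edge} in Section \ref{dens}, and the results on outliers in Section \ref{outl}.

Throughout, $n$ is large, and $C,c$ denote positive constants independent of $n$, of the indices $j,k$, and of the points involved.

\section{Szeg\H{o} kernels}\label{szego}

Let $G,G'$ be nonnegative bounded operators on $\ell^2$. Put $H=G(I+G)^{-1}$ and define $H'$ likewise. Since $0\le H\le I$, $H\le G$ and $I-H=(I+G)^{-1}$, we have
\begin{gather}
|H_{jk}|\le\min\big\{1,\sqrt{G_{jj}G_{kk}}\big\},\label{entry}\\
H-H'=(I-H')(G-G')(I-H).\label{resolv}
\end{gather}

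\begin{proof}[Proof of Lemma \ref{rep}]
If $f=\sum v_ks_k$, then $\|f\|_\nu^2=v^*(I+G[\nu])v$. With the row vector $\mathbf s=(s_k)$, the reproducing kernel is therefore
$$\mathbf s(z)(I+G[\nu])^{-1}\mathbf s(w)^*=S_0(z,w)-D_\nu(z,w).$$
On $E$ we have $|s_k|\le Ce^{-\delta k}$. By \eqref{entry},
\begin{equation}\label{decay}|G[\nu]_{jk}|+|H[\nu]_{jk}|\le C\nu(E)\,e^{-\delta(j+k)},\end{equation}
which gives the convergence.
\end{proof}

\begin{lem}\label{mass}
We always have $\mu_n(E)=O(\sqrt n)$. If $\Sigma$ is nondegenerate, then $\mu_n(E)=O(1)$. If moreover $\Sigma$ has zero length, then $\mu_n(E)\to0$.
\end{lem}

\begin{proof}
Outside any neighbourhood of $\Sigma$, lower semicontinuity and the growth condition give $Q-V\ge c\log(2+|z|)$ on $E$. That part of $E$ has exponentially small mass. As $Q\ge V$ almost everywhere on $E$, the first claim follows.

If $\Sigma$ is nondegenerate, cover it by the interiors of finitely many closed squares, on each of which $Q-V$ has second derivative at least $c$ in one of the coordinate directions. Consider a segment $\ell$ crossing a square in that direction. By uniform convexity,
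$$\sqrt n\int_\ell e^{-n(Q-V)}\,|dz|\le C\exp\big(-n\min_\ell(Q-V)\big)\le C.$$
Integrating over the segments proves the second claim. If $\Sigma$ has zero length, almost every segment misses it, so the minimum is positive. Dominated convergence gives the third claim.
\end{proof}

\section{Wavefunctions and their approximations}\label{wave}

We use the coordinate $\zeta=\phi(z)=e^{r+i\theta}$ and regard functions of $z$ as functions of $\zeta$. Put
$$R(r,\theta)=Q-V,\qquad \Lambda(r,\theta)=2\sqrt{2\pi}\,e^{2r}\frac{|\omega|^2}{|\phi'|^2},\qquad a(\theta)=\frac{2\Delta Q}{|\phi'|^2}\bigg|_{r=0}.$$
Then
\begin{equation}\label{basic}R=a r^2+O(r^3),\qquad \Lambda(0,\theta)=\sqrt{a/\pi},\qquad 2\re g(e^{i\theta})=1/a.\end{equation}
We take $\delta$ so small that the following hold.
\begin{itemize}
\item $\phi^{-1}$ is conformal on $|\zeta|>e^{-3\delta}$. There $\mathcal Q,h,g$ are analytic and $\re g\ge c$.
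\item $R$ and $\Lambda$ extend analytically to complex $r,\theta$ with $|r|,|\im\theta|<3\delta$.
\item For real $r,\theta$ we have $R\ge cr^2$ if $|r|\le2\delta$, and $Q=\check Q$ if $-2\delta\le r\le0$.
\end{itemize}

The norm of the reduced ensemble is $\|P\|_n^2=\sqrt{2\pi n}\int_\Omega|P|^2e^{-nQ}dA$. If $P=u^n\omega f$, then near $\Gamma$
\begin{equation}\label{dm}\sqrt{2\pi n}\,|P|^2e^{-nQ}dA=|f|^2\,dm_n,\qquad dm_n:=\sqrt n\,\Lambda e^{-nR}\,dr\,\frac{d\theta}{2\pi}.\end{equation}
For $1\le k\le n$ let $P_k$ be the orthonormal polynomial of degree $n-k$ with positive leading coefficient, and write
$$P_k=u^n\omega f_k,\qquad s_{k,n}=\omega f_k.$$
Then $f_k=O(\zeta^{-k})$ at infinity. We put $f_k=s_{k,n}=0$ for $k>n$. With this notation,
$$\K_n^\circ(z,w)=\sum_{k\ge1}s_{k,n}(z)\overline{s_{k,n}(w)}.$$

\begin{lem}\label{point}
Let $f$ be analytic for $|\zeta|>e^{-\delta}$ and $O(\zeta^{-k})$ at infinity, with $\int_{|r|<\delta}|f|^2dm_n\le1$. There is $C_1$, depending only on $Q$ and $\delta$, such that for $0\le\rho\le\delta/2$,
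$$|f(\zeta)|\le Cn\,e^{C_1n\rho^2-k\rho}\,|\zeta|^{-k},\qquad|\zeta|\ge e^{-\rho}.$$
\end{lem}

\begin{proof}
On a disc of radius $1/n$ centred on $|\zeta|=e^{-\rho}$ we have $nR\le2C_1n\rho^2+C$. The sub-mean value inequality gives $|f|\le Cne^{C_1n\rho^2}$ on that circle. Now apply the maximum principle to $\zeta^kf$.
\end{proof}

Put $\eps=n^{-1/2}$ and $y=k\eps$. Our approximations have the form
\begin{equation}\label{ansatz}F_k(\zeta)=\zeta^{-k}e^{-y^2g(\zeta)}A(\zeta,y),\qquad A=\sum_{j=0}^N\eps^jA_j(\zeta,y),\qquad A_0=1.\end{equation}
We use the truncated inner product $[f,F]=\int_{|r|\le\eps\log n}f\bar F\,dm_n$.

\begin{lem}\label{formal}
There are polynomials $A_j(\zeta,y)$ in $y$, independent of $n$ and $N$, with the following properties. Their coefficients are analytic on $\{|\zeta|>e^{-3\delta}\}\cup\{\infty\}$ and real at $\infty$, and $A_j(\zeta,-y)=(-1)^jA_j(\zeta,y)$. For fixed $L,N$ and for $y\le L\sqrt{\log n}$,
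$$[F_k,F_k]=1+O(\eps^N),\qquad |[f,F_k]|\le C\eps^Nn^{C_2L^2}\max_\T|f|$$
whenever $f$ is analytic for $|\zeta|>e^{-\delta}$ and $O(\zeta^{-k-1})$ at infinity. Here $C_2=\max_\T\re g$.
\end{lem}

\begin{proof}
Write $F^*(\zeta)=\overline{F(\bar\zeta)}$ and $r=\eps t$. For fixed $t$, the integrand of $[f,F_k]$ is
$$f(e^{\eps t+i\theta})\,F_k^*(e^{\eps t-i\theta})\,(\Lambda e^{-nR})(\eps t,\theta).$$
It is periodic and analytic in $\theta$, so we may replace $\theta$ by $\theta+i\eps t$. This moves the argument of $f$ to the unit circle. Using \eqref{basic} and completing the square, we get
\begin{equation}\label{shift}[f,F_k]=\int_0^{2\pi}\tilde f(e^{i\theta})B(\theta)\,\frac{d\theta}{2\pi},\qquad\tilde f=\zeta^ke^{y^2g}f,\end{equation}
where
\begin{align*}
B(\theta)&=\sqrt{\frac a\pi}\int_{|t|\le\log n}e^{-a(t+y/a)^2}\,J\cdot A^*(e^{2\eps t-i\theta},y)\,dt,\\
J&=\frac{\Lambda(\eps t,\theta+i\eps t)}{\Lambda(0,\theta)}\exp\Big\{at^2-\eps^{-2}R(\eps t,\theta+i\eps t)\\
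&\hspace{40mm}-y^2\big(g^*(e^{2\eps t-i\theta})-g^*(e^{-i\theta})\big)\Big\}.
\end{align*}

The exponent in $J$ is a combination of $t^2$ and $y^2$ whose coefficients are analytic in $(\eps t,\theta)$ and vanish at $\eps t=0$. Hence $J=1$ at $\eps=0$. If the $A_j$ have the stated form, the coefficient of $\eps^j$ in the Taylor expansion of $JA^*$ is a polynomial in $(t,y)$ of parity $(-1)^j$. For $|t|,y\le\log n$, the remainder after order $N$ is $O(\eps^{N+1}\log^Cn)$.

We integrate term by term. Extending the integrals to all real $t$ costs $O(e^{-c\log^2n})$. The $l$th moment of the Gaussian is a polynomial in $y$ and $1/a$, of parity $(-1)^l$ in $y$. Therefore
$$B=\sum_{j=0}^N\eps^jB_j+O(\eps^N),\qquad B_0=1,\qquad B_j=A_j^*(e^{-i\theta},y)+\Phi_j(\theta,y).$$
Here $\Phi_j$ is determined by $A_0,\ldots,A_{j-1}$. It is a polynomial in $y$ of parity $(-1)^j$, and its coefficients are periodic and analytic for $|\im\theta|<3\delta$.

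We now choose the $A_j$ recursively. If $\Phi_j=\sum_{l\in\mathbb Z}\Phi_{j,l}(y)e^{il\theta}$, put
$$A_j(\zeta,y)=\alpha_j(y)-\sum_{l\ge1}\overline{\Phi_{j,l}(y)}\,\zeta^{-l},$$
where $\alpha_j$ is a real polynomial. Then $B_j$ has no positive Fourier modes, and its mean is $\beta_j=\alpha_j+\Phi_{j,0}$. With $\alpha_0=\beta_0=1$, we fix $\alpha_j$ by
\begin{equation}\label{normal}\re\sum_{l=0}^j\alpha_l\beta_{j-l}=0.\end{equation}
This is possible because $\alpha_j$ enters only through the term $2\alpha_j$. The resulting $A_j$ has the required parity and analyticity.

If $f=O(\zeta^{-k})$, then $\tilde f$ has no positive Fourier modes either, and \eqref{shift} becomes
$$[f,F_k]=\tilde f(\infty)\sum_{j=0}^N\eps^j\beta_j+O\big(\eps^N\max_\T|\tilde f|\big).$$
For $f=O(\zeta^{-k-1})$ we have $\tilde f(\infty)=0$ and $\max_\T|\tilde f|\le n^{C_2L^2}\max_\T|f|$. For $f=F_k$ the function $\tilde f=A$ is bounded, and $\tilde f(\infty)=\sum\eps^j\alpha_j$. Taking real parts and using \eqref{normal} gives $[F_k,F_k]=1+O(\eps^N)$.
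\end{proof}

Since $\re g\ge c$, for all $k\ge1$ we have
\begin{equation}\label{Fbound}|F_k(\zeta)|\le C_Ne^{-cy^2}|\zeta|^{-k},\qquad|\zeta|\ge e^{-2\delta},\end{equation}
with $c$ independent of $N$.

\begin{lem}\label{approx}
Given $M$ and $m$, for every sufficiently large $N$ we have
$$|f_k(\zeta)-F_k(\zeta)|\le Cn^{-m}e^{-3k\delta_n}|\zeta|^{-k},\qquad k\ge1,\quad|\zeta|\ge e^{-\delta_n}.$$
\end{lem}

\begin{proof}
We choose a large $L$ first, and $N$ afterwards.

\emph{The case $y>L\sqrt{\log n}$.} For $k\le n$ use Lemma \ref{point} with $\rho=c_*k/n$, where $c_*=\min\{\delta/2,1/(2C_1)\}$. If $c_*L\ge M$, then $\rho\ge\delta_n$, and we get
$$|f_k|\le Cne^{-c_*y^2/2}|\zeta|^{-k}.$$
We also have \eqref{Fbound}, and $3k\delta_n\le3My^2/L$. So $f_k$ and $F_k$ separately satisfy the required bound once $L$ is large in terms of $M$ and $m$. This choice of $L$ does not depend on $N$.

\emph{The case $y\le L\sqrt{\log n}$.} Let $\chi$ be a smooth function on $\C$ which equals $1$ on $\{|\phi|\ge e^{-\delta}\}$ and vanishes outside $\{|\phi|>e^{-2\delta}\}$. Put $Y=\chi u^n\omega F_k$.

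We use H\"ormander's theorem \cite[Theorem 4.4.2]{H}: if $\psi$ is subharmonic on $\C$, the equation $\dbar v=\dbar Y$ has a solution with
$$\int|v|^2e^{-\psi}(1+|z|^2)^{-2}dA\le\int|\dbar Y|^2e^{-\psi}dA.$$
Take $\psi=(n-k-1)\check Q$. On the support of $\dbar\chi$ we have $\check Q-V=R\ge c$, so the right side is $O(e^{-cn+Ck})$. Since $k=o(n)$, $\Omega$ is bounded and $Q\ge\check Q$ almost everywhere, it follows that $\|v\|_n=O(e^{-cn})$.

Near infinity $v$ is analytic, and finiteness of the left side forces $v=O(z^{n-k-1})$. Hence $P=Y-v$ is a polynomial of degree $n-k$. Its leading coefficient is positive, because $A(\infty,y)$ is real and close to $1$.

In the part of $\Omega\cap\operatorname{supp}\chi$ where $|t|>\log n$, we have $|F_k|^2e^{-nR}\le Ce^{2y|t|-ct^2}$. This part contributes $O(e^{-c\log^2n})$ to $\|Y\|_n^2$. By \eqref{dm} and Lemma \ref{formal}, $\|P\|_n=1+O(\eps^N)$.

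Let $\tilde P=u^n\omega f$ be a polynomial of degree less than $n-k$ with $\|\tilde P\|_n=1$. Then $\max_\T|f|\le Cn$ by Lemma \ref{point}. The Cauchy--Schwarz inequality and Lemma \ref{formal} give
$$\langle\tilde P,P\rangle_n=[f,F_k]+O(e^{-c\log^2n})=O(\vartheta),\qquad\vartheta:=n^{1+C_2L^2-N/2}.$$
So $P$ is a positive multiple of $P_k$ plus a polynomial of norm $O(\vartheta)$, and the multiple is $1+O(\vartheta)$. Thus $\|P_k-Y\|_n=O(\vartheta)$.

Finally, Lemma \ref{point} applied to $f_k-F_k$ with $\rho=3\delta_n$ gives
$$|f_k-F_k|\le C\vartheta\,n^{1+9C_1M^2}e^{-3k\delta_n}|\zeta|^{-k}.$$
It remains to take $N$ large.
\end{proof}

\begin{cor}\label{small}
There are polynomials $c_j(z,k)$ in $k$ of degree at most $2j$, with coefficients analytic on $\{|\phi|>e^{-3\delta}\}\cup\{\infty\}$, such that for every $m\ge0$,
$$\Big|s_{k,n}-s_k\sum_{j<m}n^{-j}c_j(\cdot,k)\Big|\le C\,\frac{k^{2m}}{n^m}\,|\phi|^{-k}\qquad\text{on }U_n,\quad k\ge1.$$
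Moreover $c_0=1$, and the coefficient of $k^2$ in $c_1$ is $-g$.
\end{cor}

\begin{proof}
By Lemma \ref{approx} we may replace $s_{k,n}$ by $\omega F_k=s_ke^{-y^2g}A$, with $N\ge2m$. The function $e^{-y^2g}A$ is even in $(\eps,y)$. Its homogeneous Taylor term of degree $2j$ has the form $n^{-j}c_j(z,k)$. If $y\le1$, the remainder after the terms with $j<m$ is $O(y^{2m})$, because $\eps\le y$. If $y>1$, the function and each of these terms are $O(y^{2m})$.
\end{proof}

The cases $m=0$ and $m=1$ read
\begin{equation}\label{m01}|s_{k,n}|\le C|\phi|^{-k},\qquad|s_{k,n}-s_k|\le Ck^2n^{-1}|\phi|^{-k}\qquad\text{on }U_n.\end{equation}

\section{Approximation of the correlation kernel}\label{kernel}

\subsection{The reduced ensemble}
For $z,w\in U_n$ put
$$\Psi(y)=e^{-\gamma y^2}A(z,y)\overline{A(w,y)},\qquad\gamma=g(z)+\overline{g(w)}.$$
Note that $|x|^{-k}\le|x|^{-1}e^{2k\delta_n}$ and $\sum_ke^{-k\delta_n}=O(\sqrt n)$. By Lemma \ref{approx}, \eqref{Fbound} and \eqref{m01}, for any $m$ and all large $N$,
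\begin{equation}\label{theta}\K_n^\circ(z,w)=\omega(z)\overline{\omega(w)}\sum_{k\ge1}x^{-k}\Psi(k\eps)+O(n^{-m}/|x|).\end{equation}
Every derivative of $\Psi$ is $O(e^{-cy^2})$, uniformly in $n,z,w$, with the same $c$ for all derivatives.

\begin{lem}\label{reduced}
The conclusions of Theorem \ref{main2} hold for $\K_n^\circ$, with leading term $S_0$.
\end{lem}

\begin{proof}
Put $b(k)=\Psi(k\eps)$ and $\nabla b(k)=b(k+1)-b(k)$. Summing by parts $l_0$ times gives
$$\sum_{k\ge1}x^{-k}b(k)=\sum_{l<l_0}\frac{\nabla^lb(1)}{(x-1)^{l+1}}+\frac1{(x-1)^{l_0}}\sum_{k\ge1}x^{-k}\nabla^{l_0}b(k).$$
We have $|\nabla^lb(k)|\le C_l\eps^le^{-ck^2/n}$. Also $\sum_ke^{2k\delta_n-ck^2/n}\le n^{C_3}$, where $C_3$ does not depend on $l_0$. The last term is therefore
$$O\big((\eps/d)^{l_0}n^{C_3}/|x|\big)=O\big(n^{C_3-\eta l_0}/|x|\big).$$
This is $O(n^{-m}/|x|)$ if we fix $l_0>2m$ large enough.

Since $|x-1|\ge d$, $|x-1|\ge d|x|/2$ and $d\ge\eps$, the terms with $2m\le l<l_0$ are $O(n^{-m}d^{-2m-1}/|x|)$.

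The terms with $l<2m$ involve only $b(k)$ with $k\le2m$. For such $k$,
$$b(k)=\sum_{j<m}n^{-j}b_j(k)+O(n^{-m}),\qquad b_j(k)=\sum_{l=0}^jc_l(z,k)\overline{c_{j-l}(w,k)}.$$
As $b_j$ has degree at most $2j$, we have $\nabla^lb_j=0$ for $l>2j$. This proves the expansion, with $j$th coefficient
$$\omega(z)\overline{\omega(w)}\sum_{l=0}^{2j}\frac{\nabla^lb_j(1)}{(x-1)^{l+1}}.$$
Finally, $b_0=1$ gives the leading term $S_0$. The identity $\nabla^2b_1=-2\gamma$ gives \eqref{pole}, since $\re\gamma>0$.
\end{proof}

\subsection{Restoring the outposts}
Put
$$\mathbf s_n=(s_{k,n})_{k\ge1},\qquad(G_n)_{jk}=\int s_{k,n}\overline{s_{j,n}}\,d\mu_n,\qquad H_n=G_n(I+G_n)^{-1}.$$
For $P=\sum v_kP_k$ we have
\begin{equation}\label{gram}\sqrt{2\pi n}\int_\C|P|^2e^{-nQ}dA=v^*(I+G_n)v.\end{equation}
As in Lemma \ref{rep}, this gives the exact identity
\begin{equation}\label{exact}\K_n(z,w)=\K_n^\circ(z,w)-\mathbf s_n(z)H_n\mathbf s_n(w)^*.\end{equation}

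We compare $G_n,H_n$ with $\tilde G_n=G[\mu_n]$ and $\tilde H_n=H[\mu_n]$. Let $\M$ be the space of matrices with finite norm $\sup_{j,k}e^{\delta(j+k)/2}|X_{jk}|$. Matrix multiplication is continuous on $\M$.

\begin{lem}\label{matrix}
We have
\begin{align}
\sum_{j,k}e^{(j+k)\delta_n}|(H_n-\tilde H_n)_{jk}|&\le C\tau_n,\label{est1}\\
\frac1n\sum_{j,k}e^{(j+k)\delta_n}(j^2+k^2)|(H_n)_{jk}|&\le C\tau_n.\label{est2}
\end{align}
If $\Sigma$ is smooth, then $H_n$ has a complete asymptotic expansion in $\M$ in powers of $1/n$, with leading term $H[\mu]$.
\end{lem}

\begin{proof}
By \eqref{m01} and \eqref{entry}, the matrices $G_n$ and $H_n$ satisfy the bound \eqref{decay} with $\nu=\mu_n$. Also
$$|(G_n-\tilde G_n)_{jk}|\le C\mu_n(E)\,n^{-1}(j^2+k^2)e^{-\delta(j+k)}.$$

\emph{Nondegenerate outposts.} By Lemma \ref{mass}, $H_n$ and $\tilde H_n$ are bounded in $\M$, and $G_n-\tilde G_n=O(1/n)$ in $\M$. By \eqref{resolv}, $H_n-\tilde H_n=O(1/n)$ in $\M$. Both estimates follow.

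\emph{Arbitrary outposts.} Let $\kappa=\lceil10\delta^{-1}\log n\rceil$. Since $\mu_n(E)=O(\sqrt n)$, the entries with $\max(j,k)>\kappa$ contribute $O(1/n)$ to both estimates. For the other entries, $e^{(j+k)\delta_n}=O(1)$ and $|(H_n)_{jk}|\le1$, which proves \eqref{est2}.

The sum of the moduli of the entries of a $\kappa\times\kappa$ matrix is at most $\kappa^{3/2}$ times its operator norm. So \eqref{est1} follows if we show
\begin{equation}\label{op}\|H_n-\tilde H_n\|\le C\kappa^{5/2}/n.\end{equation}

Let $\hat s_k=s_{k,n}$ for $k\le\kappa$, and $\hat s_k=s_k$ otherwise. Expanding in the basis $(s_k)$, write $\hat{\mathbf s}=\mathbf sT$. By \eqref{m01},
$$\|T-I\|^2\le\sum_{k\le\kappa}\|s_{k,n}-s_k\|_0^2\le C\kappa^5/n^2.$$
The Gram matrix of $\hat{\mathbf s}$ in $L^2(\mu_n)$ is $\hat G=T^*\tilde G_nT$. It agrees with $G_n$ for $j,k\le\kappa$, so $\|\hat G-G_n\|=O(1/n)$. By \eqref{resolv},
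$$(I+G_n)^{-1}=(I+\hat G)^{-1}+O(1/n).$$
On the other hand,
$$(I+\hat G)^{-1}=T^{-1}\big((TT^*)^{-1}+\tilde G_n\big)^{-1}(T^*)^{-1}.$$
Since $\tilde G_n\ge0$, the middle factor has norm $O(1)$ and differs from $(I+\tilde G_n)^{-1}$ by $O(\|T-I\|)$, however large $\tilde G_n$ may be. This proves \eqref{op}.

\emph{Smooth outposts.} The function $Q-V$ vanishes on $\Sigma$ together with its gradient, and its second normal derivative there is $4\Delta Q$. Let $\mathcal N\subset E$ be a small tubular neighbourhood of $\Sigma$. Laplace's method in the normal direction gives
$$\int F\,d\mu_n=\sum_{l<m}n^{-l}\mathcal L_l(F)+O\Big(n^{-m}\big(\|F\|_{C^{2m}(\mathcal N)}+\sup_E|F|\big)\Big).$$
Here $\mathcal L_l$ is a distribution of order at most $2l$ supported on $\Sigma$, and $\mathcal L_0(F)=\int F\,d\mu$.

Insert the expansion of Corollary \ref{small} into $(G_n)_{jk}$, and apply this formula to each resulting product. All coefficients and remainders are bounded by $C(j+k)^Ce^{-\delta(j+k)}$ times the appropriate power of $1/n$. So $G_n$ has a complete expansion in $\M$ with leading term $G[\mu]$. By \eqref{resolv},
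$$H_n=H[\mu]+(I-H[\mu])(G_n-G[\mu])(I-H_n).$$
An expansion of $H_n$ with error $O(n^{-m})$ thus yields one with error $O(n^{-m-1})$. Since $H_n$ is bounded in $\M$, induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}]
On $U_n$ we have $|\phi|^{-k}\le|\phi|^{-1}e^{k\delta_n}$. Hence \eqref{m01} and \eqref{est2} allow us to replace $\mathbf s_n$ by $\mathbf s$ in \eqref{exact}, and \eqref{est1} then allows us to replace $H_n$ by $\tilde H_n$. The total error is $O(\tau_n/|x|)$. This proves the first part of Theorem \ref{main3}. Theorem \ref{main1} follows from it and the case $m=1$ of Lemma \ref{reduced}.

Now let $\Sigma$ be smooth. Multiply the expansions of $\mathbf s_n$ and $H_n$ given by Corollary \ref{small} and Lemma \ref{matrix}. We obtain
$$\mathbf s_n(z)H_n\mathbf s_n(w)^*=\sum_{j<m}n^{-j}D^{(j)}(z,w)+O(n^{-m}/|x|),\qquad z,w\in U_n.$$
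Here $D^{(0)}=D_\mu$, and each $D^{(j)}$ is analytic in $(z,\bar w)$ for $|\phi(z)|,|\phi(w)|>e^{-\delta/2}$. The case $m=1$ gives the second part of Theorem \ref{main3}. Subtracting from the expansion in Lemma \ref{reduced} gives Theorem \ref{main2}. The $D^{(j)}$ have no poles, so they do not affect \eqref{pole}.
\end{proof}

\section{The density at the edge}\label{dens}

\begin{proof}[Proof of Corollary \ref{edge}]
Let $a=2\Delta Q(p)/|\phi'(p)|^2$ and $r=\log|\phi(z)|$. The quantities $r/\eps$ and $n(Q-V)(z)$ are smooth functions of $(\eps,t,p)$. At $\eps=0$ they equal $t/\sqrt a$ and $t^2$, respectively. By Theorem \ref{main3},
$$K_n(z,z)=\sqrt{2\pi n}\,e^{-n(Q-V)(z)}\K_n^\circ(z,z)-\sqrt{2\pi n}\,e^{-t^2}D_\mu(p,p)+O(1).$$

By \eqref{theta}, the first term on the right equals $\sqrt n\sum_{k\ge1}\Xi(k\eps)+O(1)$, where
\begin{align*}
\Xi(y)&=\sqrt{2\pi}\,|\omega(z)|^2e^{-n(Q-V)(z)}e^{-2yr/\eps}\,\Psi(y)\\
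&=\Xi_0(y)+\eps\,\Xi_1(y)+O(\eps^2e^{-cy^2}).
\end{align*}
The functions $\Xi_0,\Xi_1$ are independent of $n$ and are determined by $Q$ near $\Gamma$. They and their derivatives have Gaussian decay, and
$$\Xi_0(y)=\sqrt{2\pi}\,|\omega(p)|^2e^{-(t+y/\sqrt a)^2}.$$
The Euler--Maclaurin formula gives
$$\sqrt n\sum_{k\ge1}\Xi(k\eps)=n\int_0^\infty\Xi_0\,dy+\sqrt n\Big(\int_0^\infty\Xi_1\,dy-\frac{\Xi_0(0)}2\Big)+O(1).$$
Since $|\omega(p)|^2=|\phi'(p)|\sqrt{\Delta Q(p)}/(2\pi)$, the first integral equals $\frac12\Delta Q(p)\erfc t$. The expression in parentheses is, by definition, $\sqrt{\Delta Q(p)}\,C^\circ(p;t)$.
\end{proof}

\section{The number of outliers}\label{outl}

\begin{proof}[Proof of Theorem \ref{count}]
Andr\'eief's identity expresses $Z_n$ as a Gram determinant of polynomials. Multiplying the weight on $E$ by $s$ replaces $G_n$ by $sG_n$ in \eqref{gram}. Hence
$$\E\,s^{X_n}=\frac{\det(I+sG_n)}{\det(I+G_n)}=\det\big(I+(s-1)H_n\big).$$
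So $X_n$ has the law of a sum of independent Bernoulli variables whose means are the eigenvalues of $H_n$. The same holds for $X[\mu_n]$ and $\tilde H_n$.

Order both sets of eigenvalues decreasingly and couple the variables in pairs. The total variation distance and the difference of the means are then at most
$$\sum_k|\lambda_k(H_n)-\lambda_k(\tilde H_n)|.$$
By the Lidskii--Mirsky inequality, this sum is at most the trace norm of $H_n-\tilde H_n$. That norm is at most the sum of the moduli of the entries, which is $O(\tau_n)$ by \eqref{est1}. For smooth $\Sigma$ we argue in the same way, using $H_n-H[\mu]=O(1/n)$ in $\M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
(1) Let $\xi(\theta)$ be the value of $e^{\re h}/\sqrt{\Delta Q}$ at $\phi^{-1}(\varrho e^{i\theta})$. Then $G=G[\mu]$ has the entries
$$G_{jk}=\varrho^{1-j-k}\int_0^{2\pi}e^{i(j-k)\theta}\xi(\theta)\,\frac{d\theta}{2\pi}.$$
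Under (C2) we have $\xi=e^{-c_0}$. So $G$ is diagonal and $X[\mu]\sim\operatorname{He}(e^{-c_0}/\varrho,\varrho^{-2})$.

Conversely, suppose that $X[\mu]$ has a Heine distribution. The zeros of the generating function determine the eigenvalues, so $\lambda_k=\lambda_1q^{k-1}$. The min-max principle gives
$$\varrho^{1-2k}\min\xi\le\lambda_k\le\varrho^{1-2k}\max\xi,$$
whence $q=\varrho^{-2}$. Computing $\tr G$ from the eigenvalues and from the diagonal gives $\lambda_1=G_{11}$. The first basis vector therefore maximizes the Rayleigh quotient and is an eigenvector. Thus $G_{j1}=0$ for $j>1$. As $\xi$ is real, it is constant, which is (C2).

(2) By \eqref{m01} and Lemma \ref{mass},
$$\E X_n=\tr H_n\le\tr G_n\le C\mu_n(E)\to0.$$

(3) By Theorem \ref{count}, $\E X_n=\tr\tilde H_n+o(1)$. Discarding the part of $\mu_n$ outside a fixed thin annulus around $\Sigma$ changes the trace by $o(1)$, by \eqref{resolv} and \eqref{decay}. On the annulus, $|\omega|^2d\mu_n$ lies between two measures of the form
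$$C\sqrt n\,\exp\big(-cn|r-\log\varrho|^{2b}\big)\,dr\,d\theta.$$
For such a measure the Gram matrix of the functions $\zeta^{-k}$ is diagonal. Its entries are comparable to $n^{(b-1)/(2b)}\varrho^{-2k}$ for $k\le n^{1/(2b)}$, and are $O(\sqrt n\,e^{-2\delta k})$ for all $k$. The claim follows because $\tr\big(G(I+G)^{-1}\big)$ increases with $G$, and
$$\sum_{k\ge1}\frac{\lambda\varrho^{-2k}}{1+\lambda\varrho^{-2k}}=\frac{\log\lambda}{2\log\varrho}+O(1),\qquad\lambda\to\infty.\qedhere$$
\end{proof}

\begin{thebibliography}{BGNW}

\bibitem[A]{A} Y. Ameur, \emph{A formula for the edge density $\sqrt n$-correction for two-dimensional Coulomb systems}, arXiv:2510.16945.

\bibitem[ACC]{ACC} Y. Ameur, C. Charlier, J. Cronvall, \emph{Free energy and fluctuations in the random normal matrix model with spectral gaps}, arXiv:2312.13904.

\bibitem[AC1]{AC1} Y. Ameur, J. Cronvall, \emph{Szeg\H{o} type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials}, Comm. Math. Phys. 398 (2023); arXiv:2107.11148.

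\bibitem[AC2]{AC2} Y. Ameur, J. Cronvall, \emph{On fluctuations of Coulomb systems and universality of the Heine distribution}, arXiv:2411.10288.

\bibitem[AJ]{AJ} Y. Ameur, E. Jahic, \emph{Szeg\H{o} type correlations for two-dimensional outpost ensembles}, arXiv:2603.06191.

\bibitem[BGNW]{BGNW} R. Butez, D. Garc\'ia-Zelada, A. Nishry, A. Wennman, \emph{Universality for outliers in weakly confined Coulomb-type systems}, arXiv:2104.03959.

\bibitem[C]{C} C. Charlier, \emph{Smallest gaps of the two-dimensional Coulomb gas}, arXiv:2507.23502.

\bibitem[CW]{CW} J. Cronvall, A. Wennman, \emph{A direct approach to soft and hard edge universality for random normal matrices}, arXiv:2511.18628.

\bibitem[HW1]{HW1} H. Hedenmalm, A. Wennman, \emph{Planar orthogonal polynomials and boundary universality in the random normal matrix model}, Acta Math. 227 (2021), 309--406.

\bibitem[HW2]{HW2} H. Hedenmalm, A. Wennman, \emph{Off-spectral analysis of Bergman kernels}, Comm. Math. Phys. 373 (2020); arXiv:1805.00854.

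\bibitem[H]{H} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[N]{N} K. Noda, \emph{Two-dimensional Coulomb gases with multiple outposts}, arXiv:2602.22184.

\bibitem[ST]{ST} E. B. Saff, V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\end{thebibliography}

\end{document}
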